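\documentclass{article}
\usepackage{amssymb,amsmath}
\def\R{{\mathbb{R}}}
\def\w{{\mathrm{w}}}
\def\supp{\mathop{\mathrm{supp}}\nolimits}
\def\wf{\mathop{\mathrm{WF}}\nolimits}
\def\fs{\mathop{\mathrm{FS}}\nolimits}
\def\free{{\mathrm{free}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Schr\"odinger singularities on scattering manifolds:\\
a short proof of the Ito--Nakamura theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Ito and Nakamura, under
their original hypotheses. The theorem describes the wave front set of a
solution to the Schr\"odinger equation on a scattering manifold, at backward
nontrapping points, through a one-dimensional free evolution. We apply a
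pseudoconformal transform in the radial variable. It turns the equation on
the end into a semiclassical \textit{differential} equation whose principal
symbol is integrable in time, and it confines the classical trajectory to a
compact set. The theorem then follows from local propagation of the frequency
set. No microlocal smoothing estimate, G\r{a}rding inequality or asymptotic
solution of a Heisenberg equation is needed.
\end{abstract}

\section{Introduction}

We study Schr\"odinger equations on manifolds with asymptotically conic ends,
the \textit{scattering manifolds} of Melrose \cite{Me}, in the generality
of Ito and Nakamura \cite{IN}.

Let $M$ be the interior of a compact $n$-dimensional manifold with smooth
boundary $\partial M$. We fix an identification of a collar
$M_\infty\subset M$ with $(1,\infty)\times\partial M$, in which the boundary
lies at $r=\infty$. On $M_\infty$ we use coordinates $(r,\theta)$, where
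$\theta$ comes from a chart of $\partial M$, and we call the dual variables
$(\rho,\omega)$. For a smooth function $c$ we write $c\in S^\nu$ if
\[
|\partial_r^k\partial_\theta^\alpha c(r,\theta)|\le C_{k\alpha}r^{\nu-k},
\qquad r\ge 2,
\]
for all $k$ and $\alpha$, locally uniformly in $\theta$ in each chart.
Repeated tensor indices are summed.

\begin{definition}
A Riemannian metric $g$ on $M$ is a scattering metric of short-range type if
on $M_\infty$
\[
g=(1+m^0)\,dr^2+rm^1_j\,(dr\,d\theta^j+d\theta^jdr)
+r^2(\gamma_{jk}+m^2_{jk})\,d\theta^jd\theta^k,
\]
where $\gamma$ is a Riemannian metric on $\partial M$, and $m^l\in S^{-\mu_l}$
with $\mu_0>1$, $\mu_1>1/2$, $\mu_2>0$. A potential $V\in C^\infty(M;\R)$ is
of smooth short-range type if $V\in S^{2-\mu_3}$ with $\mu_3>1$.
\end{definition}

Given such $g$ and $V$, we fix $\mu\in(0,1)$ so small that
\begin{equation}\label{eq:mu}
m^0\in S^{-1-\mu},\quad m^1\in S^{-(1+\mu)/2},\quad m^2\in S^{-\mu},
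\quad V\in S^{1-\mu}.
\end{equation}
Put $|g|=\det(g_{jk})$ and $|\gamma|=\det(\gamma_{jk})$. Let $H$ be a
self-adjoint extension of $(-\triangle_g+V)|_{C_0^\infty(M)}$ in
${\mathcal H}=L^2(M,|g|^{1/2}dx)$. (There is only one, but we shall not use
this.) The reference system is
\[
M_{\free}=\R\times\partial M,\qquad
{\mathcal H}_{\free}=L^2(M_{\free},|\gamma|^{1/2}dr\,d\theta),\qquad
H_0=-\partial_r^2 .
\]
Take $j\in C^\infty(\R;\R)$ with $j(r)=0$ for $r<3/2$ and $j(r)=1$ for $r>2$.
The identification operator $J\colon{\mathcal H}_{\free}\to{\mathcal H}$ and
its adjoint are given on $M_\infty$ by
\[
Ju=j(r)|g|^{-1/4}|\gamma|^{1/4}u,\qquad
J^*u=j(r)|g|^{1/4}|\gamma|^{-1/4}u,
\]
and both expressions are extended by zero.

Let $p(x,\xi)=g^{jk}(x)\xi_j\xi_k$, and let
$H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$ be its
Hamilton vector field. A point $(x_0,\xi^0)\in T^*M$ is \textit{backward
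nontrapping} if the base point of $\zeta(s)=\exp sH_p(x_0,\xi^0)$ tends to
infinity in $M$ as $s\to-\infty$. In that case $\xi^0\ne0$, and for $s\ll0$ we
may write $\zeta(s)=(r(s),\theta(s),\rho(s),\omega(s))$. The
\textit{scattering data} of $(x_0,\xi^0)$ are
\begin{equation}\label{eq:data}
(r_-,\theta_-,\rho^-,\omega^-)
=\lim_{s\to-\infty}\bigl(r(s)-2s\rho(s),\theta(s),\rho(s),\omega(s)\bigr)
\in T^*M_{\free}.
\end{equation}
The limit exists by Lemma~\ref{lem:classical} below. Our purpose is to give a
new proof of the following result, \cite[Theorem~1.2]{IN}.

\begin{theorem}[Ito--Nakamura]\label{thm:main}
Let $g$ and $V$ be as above, let $u_0\in{\mathcal H}$, $t_0>0$, and let
$(x_0,\xi^0)$ be backward nontrapping. Then
\[
(x_0,\xi^0)\in\wf(e^{-it_0H}u_0)\iff
(r_-,\theta_-,\rho^-,\omega^-)\in\wf(e^{-it_0H_0}J^*u_0).
\]
\end{theorem}

\noindent
{\bf Remarks 1.}\
At frequency $h^{-1}$ the natural time variable is $s=(t-t_0)/h$. The
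difficulty of the theorem is that the solution has to be followed back to
$s=-t_0/h$, when the trajectory is at distance of order $h^{-1}$. We remove the
factor $e^{ir^2/(4hs)}$ from the solution and take $y=r/(2s)$ as the radial
coordinate. After this change the whole analysis takes place in a fixed compact
subset of one chart.

\noindent
{\bf 2.}\
No result of \cite{IN} is used. We quote only the textbook facts (A)--(D) on
the semiclassical Weyl calculus, which are stated in Section~3.

\medskip
Sufficient conditions for microlocal regularity in terms of the behavior of
$u_0$ at infinity, known as microlocal smoothing, are due to Craig, Kappeler and
Strauss \cite{CKS}, Wunsch \cite{Wu} and Nakamura \cite{Na1}, among others; see
Fukushima \cite{Fu} for more general ends. A necessary and sufficient condition
was first found by Hassell and Wunsch \cite{HW}, who constructed a Legendrian
parametrix under stronger assumptions. Nakamura \cite{Na2} obtained such a
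condition on $\R^n$ from an Egorov theorem in the interaction picture, and
Theorem~\ref{thm:main} was proved in \cite{IN} by carrying that method over to
manifolds. The same scheme underlies the later works \cite{IN2,IN3} and the
recent paper of Fujii and Ito \cite{FI} on spacetime singularities. On $\R^n$
there is also an approach by wave packet transforms, see \cite{KOY}.

Let us compare our argument with that of \cite{IN}, the closest one. There the
perturbation is conjugated by the free evolution. This substitutes $r+2s\rho$
for $r$ in the coefficients, and gives a nonlocal operator whose symbol is
well behaved only on a part of phase space. The remainders of the calculus then
need a separate analysis, and the passage between $M$ and $M_{\free}$ is
justified by a microlocal smoothing estimate, proved with escape functions and
the sharp G\r{a}rding inequality. (In \cite{IN3}, which concerns a different
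scaling, a time-dependent cutoff serves the latter purpose.) Our transform
substitutes $2sy$ for $r$. The operator remains differential, so nothing away
from the trajectory has to be controlled, and neither problem arises. The free
evolution enters only at the last step, through an exact identity. We also need
only the convergence of a single trajectory, and no regularity of the classical
scattering map.

The ingredients themselves are known. The transform is the pseudoconformal, or
lens, transform (see, e.g., \cite{Ta}) in one variable, and (\ref{eq:factor}) is
the usual factorization of the free propagator. Comparison dynamics made of a
dilation and a phase were used in scattering theory by Yafaev \cite{Ya}, by
Derezi\'nski and G\'erard \cite{DG} and, on manifolds, by Ito and Skibsted
\cite{IS}. A quadratic radial phase is also central in \cite{HW}. Section~2
condenses the first part of \cite[Section~2]{IN}, with the virial $r\rho$ as in
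\cite{Fu}, and Section~3 is a version of the standard commutator proof of
Egorov's theorem. What we add is the observation that the transform, applied in
semiclassical time, reduces Theorem~\ref{thm:main} to that local argument.

The paper is arranged as follows. Section~2 establishes the existence of the
scattering data, Section~3 the local propagation result, and Section~4 the
theorem.

\section{Classical trajectories at infinity}

In the coframe $(dr,r\,d\theta)$ the matrix of $g$ is
$\mathrm{diag}(1,\gamma)$ modulo $S^{-\mu}$, so its inverse is
$\mathrm{diag}(1,\gamma^{-1})$ modulo $S^{-\mu}$. By (\ref{eq:mu}) the upper left
entry of the inverse is
\[
\bigl(1+m^0-{}^tm^1(\gamma+m^2)^{-1}m^1\bigr)^{-1}\in1+S^{-1-\mu}.
\]
Hence, with $\Lambda=\gamma^{jk}(\theta)\omega_j\omega_k$,
\[
p=\rho^2+r^{-2}\Lambda+e,\qquad
e=c_0\rho^2+r^{-1}c_1^j\rho\,\omega_j+r^{-2}c_2^{jk}\omega_j\omega_k,
\]
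where $c_0\in S^{-1-\mu}$ and $c_1^j,c_2^{jk}\in S^{-\mu}$. In particular,
\begin{equation}\label{eq:p1}
p_1:=p-\rho^2\ \text{ is a quadratic form in $(\rho,\omega)$ with coefficients
in $S^{-1-\mu}$.}
\end{equation}

\begin{lemma}\label{lem:classical}
If $(x_0,\xi^0)$ is backward nontrapping, then the limit (\ref{eq:data})
exists, and $\rho^-=\lim_{s\to-\infty}r(s)/(2s)<0$.
\end{lemma}
\textit{Proof.}
We consider only $s\ll0$, and make the estimates in finitely many compact
coordinate patches covering $\partial M$. The energy $E=p(\zeta(s))>0$ is
conserved, so $\rho$ and $\omega/r$ are bounded along the trajectory. Therefore
\[
\frac{d}{ds}(r\rho)=(\rho\partial_\rho-r\partial_r)p
=2\rho^2+2r^{-2}\Lambda+O(r^{-\mu})=2E+O(r^{-\mu}).
\]
Since $r\to\infty$, we get $r\rho/s\to2E$. As $\rho$ is bounded, it follows that
$r\ge c|s|$ for some $c>0$.

The function $\Lambda$ Poisson commutes with $\rho^2+r^{-2}\Lambda$. Along the
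trajectory we have $|\partial_\omega e|\le Cr^{-1-\mu}$ and
$|\partial_\theta e|\le Cr^{-1-\mu}(1+|\omega|)$, and thus
\[
|\dot\Lambda|=|\partial_\omega e\cdot\partial_\theta\Lambda
-\partial_\theta e\cdot\partial_\omega\Lambda|\le C|s|^{-1-\mu}(1+\Lambda).
\]
So $\log(1+\Lambda)$ is bounded, and hence so is $\omega$. Now (\ref{eq:p1})
shows that
\[
\dot\theta=\partial_\omega p_1,\quad \dot\omega=-\partial_\theta p_1,\quad
\dot\rho=-\partial_rp_1,\quad
\frac{d}{ds}(r-2s\rho)=\partial_\rho p_1+2s\,\partial_rp_1
\]
are all $O(|s|^{-1-\mu})$, which is integrable. Thus $\theta(s)$ converges and
eventually stays in one chart, in which the other three quantities converge as
well. Finally, since $r-2s\rho$ is bounded, $\rho^-=\lim r/(2s)\le-c/2$.
\hfill$\square$

\section{Local propagation estimates}

We write $a^{\w}=a^{\w}(x,hD_x)$, $0<h\le1$, for the semiclassical Weyl
quantization on $\R^n$, and $\{a,b\}=H_ab$. Let $\Sigma^m$ be the space of
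symbols with $|\partial_{x,\xi}^\alpha a|\le C_\alpha\langle\xi\rangle^m$ for all
$\alpha$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The \textit{frequency
set} of a bounded family $v_h\in L^2(\R^n)$ is defined as follows:
$z\notin\fs(v_h)$ if $\|b^{\w}v_h\|=O(h^\infty)$ as $h\downarrow0$ for some
$b\in C_0^\infty(\R^{2n})$ equal to $1$ near $z$.

We use the following standard facts. See \cite[Chapter~4]{Zw} for (A) and (B),
\cite[Theorem~18.5.9]{Ho} for (C), and \cite[Section~2.9]{Ma},
\cite[Sections~8.4 and 9.2]{Zw} for (D).
\begin{itemize}
\item[(A)] The $L^2$ operator norm of $a^{\w}$ is bounded, uniformly in $h$, by
a seminorm of $a$ in $\Sigma^0$.
\item[(B)] For $a\in\Sigma^m$, $b\in\Sigma^{m'}$ and any $N$, the symbol of
$a^{\w}b^{\w}$ is $\sum_{k<N}h^kB_k(a,b)$ up to an error which is $O(h^N)$ in
$\Sigma^{m+m'}$, uniformly for $a,b$ in bounded sets. The $B_k$ are
bidifferential operators with constant coefficients, with $B_0(a,b)=ab$ and
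$B_1(a,b)=\{a,b\}/(2i)$. For $k\ge1$ each term of $B_k$ differentiates both
factors.
\item[(C)] Let $L$ be a product of linear changes of variables, partial
semiclassical Fourier transforms and multiplications by $e^{i\phi/h}$, with
$\phi$ a real quadratic form. Then $La^{\w}L^{-1}=(a\circ\kappa)^{\w}$, where the
linear map $\kappa$ is determined by the case of linear $a$.
\item[(D)] The frequency set above an open set depends only on the restriction
of $v_h$ to that set. It is unchanged when $v_h$ is multiplied by a fixed
nowhere vanishing smooth function, and under changes of coordinates it
transforms as a subset of the cotangent bundle. It is therefore defined for
families bounded in $L^2_{\mathrm{loc}}$ on a manifold. If $v$ is independent of
$h$, then $\fs(v)$ and $\wf(v)$ agree off the zero section.
\end{itemize}
By (A) and (B), uniformly for $a,b$ in bounded subsets of $\Sigma^0$,
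\begin{equation}\label{eq:nested}
\|a^{\w}-a^{\w}b^{\w}\|=O(h^\infty)\qquad\text{if $b=1$ near $\supp a$.}
\end{equation}

Now let $\Omega\subset\R^n$ be open, let $-\infty\le\sigma<T<\infty$, and put
$I=[\sigma,T]\cap\R$. Let
$q(s,x,\xi)=\sum_{|\alpha|\le2}q_\alpha(s,x)\xi^\alpha$ and $W(s,x)$ be real and
smooth for $(s,x)\in I\times\Omega$. We assume that for every $\beta$
\begin{equation}\label{eq:hyp}
|\partial_x^\beta q_\alpha(s,x)|\le C_\beta\langle s\rangle^{-1-\mu},\qquad
|\partial_x^\beta W(s,x)|\le C_\beta\langle s\rangle^{1-\mu},\qquad s\in I,
\end{equation}
locally uniformly in $x\in\Omega$. This is automatic if $\sigma$ is finite.
Note that $Q(s)=q(s)^{\w}+h^2W(s)$ is a formally symmetric differential operator
on $\Omega$.

\begin{proposition}\label{prop:local}
Let $z\colon I\to T^*\Omega$ solve $\dot z=H_{q(s)}(z)$, and suppose that
$z(\sigma)=\lim_{s\to\sigma}z(s)$ exists in $T^*\Omega$. Let $s_h\in I$ satisfy
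$s_h\to\sigma$ and $s_h=O(h^{-1})$ as $h\downarrow0$. Suppose that
$v_h\in C([s_h,T];L^2(\R^n))$ is bounded uniformly in $s$ and $h$, and that
$ih\partial_sv_h=Qv_h$ in the sense of distributions on $(s_h,T)\times\Omega$.
Then
\[
z(T)\in\fs(v_h(T))\iff z(\sigma)\in\fs(v_h(s_h)).
\]
\end{proposition}
\textit{Proof.}
The set $Z=z([\sigma,T])$ is compact in $T^*\Omega$. Choose real cutoffs
$\chi(x)\in C_0^\infty(\Omega)$ and $\psi(x,\xi)\in C_0^\infty(T^*\Omega)$, both
equal to $1$ near $Z$. We shall use the equation only after multiplying it by
$\chi$. So we may cut off $q_\alpha$ and $W$ outside a neighborhood of
$\supp\chi$, and assume that (\ref{eq:hyp}) holds uniformly on $\R^n$.

Let $\Phi_s$ be the flow of $H_{\psi q}$ from time $T$ to time $s$, so that
$\Phi_s(z(T))=z(s)$. This vector field and all its $(x,\xi)$-derivatives are
$O(\langle s\rangle^{-1-\mu})$, which is integrable. Applying Gronwall's
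inequality to the variational equations, inductively in the order of
differentiation, we see that each derivative of positive order of $\Phi_s$ and of
$\Phi_s^{-1}$ is bounded uniformly in $s\in I$.

Take $\varphi_0,\varphi_1,\ldots\in C_0^\infty(\R^{2n})$ supported in the
$\varepsilon$-ball about $z(T)$, with $\varphi_0=1$ near $z(T)$ and
$\varphi_{k+1}=1$ near $\supp\varphi_k$. Set
\[
a_k(s)=\varphi_k\circ\Phi_s^{-1},\qquad A_k(s)=a_k(s)^{\w}\chi .
\]
For each $k$ the family $a_k(s)$, $s\in I$, is bounded in $C_0^\infty$. Moreover
$a_k(s)$ is supported in the $C\varepsilon$-ball about $z(s)$, and $a_0(s)=1$ on
the $\delta$-ball about $z(s)$, where $C$ is independent of $k,s,\varepsilon$ and
$\delta>0$ is independent of $s$. For small $\varepsilon$ we thus have
$\chi=\psi=1$ near all these supports, and in particular
\begin{equation}\label{eq:transport}
\partial_sa_k+\{q,a_k\}=0 .
\end{equation}

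By the equation, $\chi v_h$ is $C^1$ in $s$ with values in $H^{-2}(\R^n)$. Hence
$A_kv_h$ is $C^1$ with values in the Schwartz space, and
\begin{gather}
\partial_s(A_kv_h)+\frac ihQA_kv_h=R_kv_h,\label{eq:Av}\\
R_k=\Bigl((\partial_sa_k)^{\w}+\frac ih[Q,a_k^{\w}]\Bigr)\chi
+\frac ih\,a_k^{\w}[Q,\chi].\nonumber
\end{gather}
We expand $R_k$ by (B), regarding $a_k$ as an element of $\Sigma^{-2}$. Every term
of the expansion is supported in $\supp a_k(s)$, and the terms containing a
derivative of $\chi$ vanish. The terms of order $h^{-1}$ cancel in the
commutator, and those of order $h^0$ cancel by (\ref{eq:transport}). What remains
of the contribution of $q$ is $O(h\langle s\rangle^{-1-\mu})$, and the
contribution of $W$ begins with $h^2\{W,a_k\}$. Put
\[
\ell=\ell(s,h)=h\langle s\rangle^{-1-\mu}+h^2\langle s\rangle^{1-\mu}.
\]
Then for every $N$ we have $R_k=\ell\,(c^{\w}+O(h^N))$ in operator norm, where
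$c$ is supported in $\supp a_k(s)$ and is bounded in $\Sigma^0$ uniformly in $s$
and $h$. Two applications of (\ref{eq:nested}) give
$c^{\w}=c^{\w}A_{k+1}+O(h^\infty)$. Consequently
\[
\|R_kv_h\|\le C_{kN}\,\ell\,\bigl(\|A_{k+1}v_h\|+h^N\bigr).
\]
Since $Q$ is symmetric, (\ref{eq:Av}) gives
$\partial_s\|A_kv_h\|^2=2\,\mathrm{Re}\,(R_kv_h,A_kv_h)$, so $\|A_kv_h\|$ varies
on $[s_h,T]$ by at most $\int_{s_h}^T\|R_kv_h\|\,ds$. Also
$\int_{s_h}^T\ell\,ds=O(h^\mu)$, because $s_h=O(h^{-1})$. Therefore the numbers
$n_k=\sup_{s\in[s_h,T]}\|A_k(s)v_h(s)\|$ satisfy
\begin{equation}\label{eq:iterate}
n_k\le\|A_k(\tau)v_h(\tau)\|+C_{kN}\bigl(h^\mu n_{k+1}+h^N\bigr)
\qquad\text{for every }\tau\in[s_h,T].
\end{equation}

Let $(\tau_h,\tau_h')$ be either $(T,s_h)$ or $(s_h,T)$, and put
$z_*=\lim z(\tau_h)$ and $z_*'=\lim z(\tau_h')$. Suppose that
$z_*\notin\fs(v_h(\tau_h))$, so that $\|b^{\w}v_h(\tau_h)\|=O(h^\infty)$ for some
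$b\in C_0^\infty$ equal to $1$ near $z_*$. Fix $\varepsilon$ so small that, for
small $h$, we have $b=1$ near every $\supp a_k(\tau_h)$. By (\ref{eq:nested}), the
first term on the right of (\ref{eq:iterate}) is then $O(h^\infty)$ for
$\tau=\tau_h$. Since $n_N=O(1)$ by (A), using (\ref{eq:iterate}) for
$k=N-1,\dots,0$ gives $n_0=O(h^{\mu N})$. Thus $n_0=O(h^\infty)$.

Take $b_1\in C_0^\infty$ equal to $1$ near $z_*'$ and supported in the
$\delta/2$-ball about $z_*'$. Then
$b_1^{\w}=b_1^{\w}A_0(\tau_h')+O(h^\infty)$ by (\ref{eq:nested}), and hence
$z_*'\notin\fs(v_h(\tau_h'))$. The two choices of $(\tau_h,\tau_h')$ give the two
implications.
\hfill$\square$

\section{Proof of the theorem}

We set
\[
s_h=-t_0/h,\qquad u_h(s)=e^{-i(t_0+hs)H}u_0,
\]
so that $u_h(0)=e^{-it_0H}u_0$, $u_h(s_h)=u_0$ and $\|u_h(s)\|=\|u_0\|$. In any
chart we have
$p^{\w}=h^2D_jg^{jk}D_k-\frac{h^2}{4}(\partial_j\partial_kg^{jk})$. Hence
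$f=|g|^{1/4}u_h$ is a distributional solution of
\begin{equation}\label{eq:semi}
ih\partial_sf=(p^{\w}+h^2\tilde V)f,
\end{equation}
with the real potential
\[
\tilde V=V+|g|^{-1/4}\partial_j\bigl(g^{jk}\partial_k|g|^{1/4}\bigr)
+\tfrac14\partial_j\partial_kg^{jk}.
\]
In the coordinates $(r,\theta)$ we have $g^{jk}\in S^0$ and
$|g|^{\pm1/4}\in S^{\pm(n-1)/2}$. Thus $\tilde V-V\in S^0$, and
$\tilde V\in S^{1-\mu}$.

For $s<0$ we define a unitary operator $L_s$ on $L^2(\R^n)$ and a linear map
$\kappa_s$ by
\begin{align*}
(L_sf)(y,\theta)&=|2s|^{1/2}e^{-isy^2/h}f(2sy,\theta),\\
\kappa_s(y,\theta,\eta,\omega)&=\Bigl(2sy,\ \theta,\ y+\frac{\eta}{2s},\ \omega\Bigr).
\end{align*}
Since $L_s\,r\,L_s^{-1}=2sy$ and $L_s\,hD_r\,L_s^{-1}=y+hD_y/(2s)$, (C) gives
\begin{equation}\label{eq:cov}
L_sa^{\w}L_s^{-1}=(a\circ\kappa_s)^{\w}.
\end{equation}
For differential operators this identity is local in the coefficients.

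\begin{lemma}\label{lem:lens}
Identify a chart $U$ of $\partial M$ with an open subset of $\R^{n-1}$. For
$s<0$, $2sy>2$ and $\theta\in U$ put
\begin{equation}\label{eq:q}
q=\frac{\eta^2}{4s^2}+p_1\Bigl(2sy,\theta,y+\frac{\eta}{2s},\omega\Bigr),
\qquad W=\tilde V(2sy,\theta).
\end{equation}
\begin{enumerate}
\item If $f(s)$ solves (\ref{eq:semi}) on $(2,\infty)\times U$, then
$v(s)=L_sf(s)$ solves $ih\partial_sv=(q^{\w}+h^2W)v$ where $2sy>2$,
$\theta\in U$.
\item If $\zeta(s)=(r,\theta,\rho,\omega)$ is an integral curve of $H_p$ above
$(2,\infty)\times U$, then
\[
z(s)=\kappa_s^{-1}\zeta(s)=\bigl(r/(2s),\theta,2s\rho-r,\omega\bigr)
\]
solves $\dot z=H_{q(s)}(z)$.
\item If $f\in L^2(\R^n)$ is independent of $h$, and $\rho\ne0$, then
\[
(\rho,\theta,-r,\omega)\in\fs(L_{s_h}f)\iff
(r,\theta,\rho,\omega)\in\wf(e^{it_0\partial_r^2}f).
\]
\end{enumerate}
\end{lemma}
\textit{Proof.}
\textit{1.} Differentiation of the definition of $L_s$ gives
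\[
ih\partial_sv-L_s(ih\partial_sf)
=\Bigl(\frac{ih}{2s}+y^2-2y\Bigl(y+\frac{hD_y}{2s}\Bigr)\Bigr)v
=-\Bigl(y^2+\frac{y\eta}{s}\Bigr)^{\w}v .
\]
The claim follows from (\ref{eq:cov}), since $p\circ\kappa_s-y^2-y\eta/s=q$.

\smallskip\noindent
\textit{2.} The equations for $\theta$ and $\omega$ are unchanged. For
$y=r/(2s)$ and $\eta=2s\rho-r$ we use $\dot r=2\rho+\partial_\rho p_1$ and
$\dot\rho=-\partial_rp_1$, and find
\[
\dot y=\frac{\eta}{2s^2}+\frac{\partial_\rho p_1}{2s}=\partial_\eta q,\qquad
\dot\eta=-2s\,\partial_rp_1-\partial_\rho p_1=-\partial_yq .
\]

\noindent
\textit{3.} For a Schwartz function $f$, substitute $r'=2s_hy=-2t_0y/h$ in the
formula for the free propagator. Since
$(r-r')^2/(4t_0)=r^2/(4t_0)+ry/h-s_hy^2/h$, we obtain
\begin{align}
(e^{it_0\partial_r^2}f)(r,\theta)
&=(4\pi it_0)^{-1/2}\int e^{i(r-r')^2/(4t_0)}f(r',\theta)\,dr'\nonumber\\
&=e^{-i\pi/4}e^{ir^2/(4t_0)}\,({\mathcal G}_hL_{s_h}f)(r,\theta),\label{eq:factor}
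\end{align}
where
$({\mathcal G}_hv)(r,\theta)=(2\pi h)^{-1/2}\int e^{iry/h}v(y,\theta)\,dy$.
This identity extends to $f\in L^2$ by continuity. We have
${\mathcal G}_h\,y=hD_r\,{\mathcal G}_h$ and
${\mathcal G}_h\,hD_y=-r\,{\mathcal G}_h$, so (C) gives
\[
(\rho,\theta,-r,\omega)\in\fs(L_{s_h}f)\iff
(r,\theta,\rho,\omega)\in\fs({\mathcal G}_hL_{s_h}f).
\]
The factor $e^{ir^2/(4t_0)}$ and the left-hand side of (\ref{eq:factor}) are both
independent of $h$, and the claim follows from (D).
\hfill$\square$

\medskip\noindent
\textit{Proof of Theorem \ref{thm:main}.}
Let $\zeta(s)=\exp sH_p(x_0,\xi^0)$, let $U$ be a chart around $\theta_-$, and
put $\Omega=(-\infty,\rho^-/2)\times U$. By Lemma~\ref{lem:classical},
$\rho^-<0$ and
\[
z(s)=\kappa_s^{-1}\zeta(s)\longrightarrow(\rho^-,\theta_-,-r_-,\omega^-)
\in T^*\Omega\qquad\text{as }s\to-\infty .
\]
Fix $T<0$ such that $T\rho^->2$ and $z(s)\in T^*\Omega$ for all $s\le T$. Then
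$2sy>2$ whenever $s\le T$ and $(y,\theta)\in\Omega$. Let $h$ be so small that
$s_h<T$.

First divide $[T,0]$ into finitely many intervals, on each of which $\zeta(s)$
stays above one chart of $M$. On each of them we apply
Proposition~\ref{prop:local} to (\ref{eq:semi}), with both endpoints fixed and
with $|g|^{1/4}u_h$ extended by zero outside the chart. By (D) we obtain
\begin{equation}\label{eq:first}
(x_0,\xi^0)\in\wf(e^{-it_0H}u_0)\iff\zeta(T)\in\fs(u_h(T)).
\end{equation}

Next, for $s_h\le s\le T$, let $f_h(s)$ be the function
$|\gamma|^{1/4}J^*u_h(s)$ on $\R\times U$, extended by zero to $\R^n$, and put
$v_h(s)=L_sf_h(s)$. These functions are continuous in $s$ and uniformly bounded in
$L^2(\R^n)$, and $f_h=|g|^{1/4}u_h$ on $(2,\infty)\times U$. Since $\kappa_T$ is
independent of $h$, (D) and (\ref{eq:cov}) give
\begin{equation}\label{eq:second}
\zeta(T)\in\fs(u_h(T))\iff z(T)\in\fs(v_h(T)).
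\end{equation}

If $c\in S^\nu$, then for $s\le T$, locally uniformly on $\Omega$,
\[
\partial_y^k\partial_\theta^\alpha\,[c(2sy,\theta)]
=(2s)^k(\partial_r^k\partial_\theta^\alpha c)(2sy,\theta)=O(|s|^\nu).
\]
In view of (\ref{eq:p1}) and $\tilde V\in S^{1-\mu}$, it follows that the
coefficients of $q$, as a polynomial in $(\eta,\omega)$, and the function $W$ in
(\ref{eq:q}) satisfy (\ref{eq:hyp}). By parts 1 and 2 of Lemma~\ref{lem:lens} we
may apply Proposition~\ref{prop:local} with $\sigma=-\infty$, and we get
\begin{equation}\label{eq:third}
z(T)\in\fs(v_h(T))\iff(\rho^-,\theta_-,-r_-,\omega^-)\in\fs(v_h(s_h)).
\end{equation}

Finally, $v_h(s_h)=L_{s_h}f$, where $f=f_h(s_h)$ equals $|\gamma|^{1/4}J^*u_0$ on
$\R\times U$ and is independent of $h$. The free evolution acts only in $r$, so
$e^{it_0\partial_r^2}f=|\gamma|^{1/4}e^{-it_0H_0}J^*u_0$ on $\R\times U$. By
part~3 of Lemma~\ref{lem:lens}, the right-hand side of (\ref{eq:third}) is
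therefore equivalent to
\[
(r_-,\theta_-,\rho^-,\omega^-)\in\wf(e^{-it_0H_0}J^*u_0).
\]
Together with (\ref{eq:first})--(\ref{eq:third}), this proves the theorem.
\hfill$\square$

\end{document}
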